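# A short proof of the low-temperature bounds for one-dimensional Mott hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Faggionato proved criteria for diffusivity of the one-dimensional generalized Mott random walk, and two-sided low-temperature bounds on its diffusion coefficient. We prove their theorem in full from two short inequalities. All the upper bounds follow from one of them by Jensen's inequality. We also settle a critical case that they left open.

## 1. Introduction

### The model

Let $(Z_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of positive *gaps* with finite mean $\mu$. Put $Z=Z_0$, $x_0=0$ and $x_{k+1}=x_k+Z_k$. Let $(E_k)$ be i.i.d. *energies* with law $\nu$ on $[-1,1]$, independent of the gaps. The shift $\theta$ of the environment $\omega=(Z_k,E_k)_k$ is then ergodic. For a function $g$ of $\omega$, write $g_k=g\circ\theta^k$.

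For $\alpha>0$ and $\beta\ge0$, the jump rates are $c_{ii}=0$ and
$$c_{ij}=\exp\{-|x_i-x_j|^\alpha-\beta u(E_i,E_j)\},\qquad i\ne j.$$
Here $u$ is symmetric, and there are constants $u_\pm>0$ with
$$u_-(|E|+|E'|)\le u(E,E')\le u_+(|E|+|E'|).$$
The diffusion coefficient is
$$D(\beta)=2\inf_{g\in L^\infty}Q(g),\qquad Q(g)=\mathbb E\sum_{n\ge1}c_{0n}\,(x_n+g_n-g)^2. \tag{1}$$
This is formula (1.14) of [1], with the equal contributions of $n$ and $-n$ combined. Its connection with the random walk is classical [2, 3, 4] and is not used in our proofs. For completeness, we derive it in the appendix.

Say that $D$ *has exponent* $\sigma$ if there are positive constants with
$$C_1e^{-\kappa_1\beta^\sigma}\le D(\beta)\le C_2e^{-\kappa_2\beta^\sigma}\qquad\text{for all }\beta\ge0.$$
The following is the main theorem of Caputo and Faggionato [1, Theorem 1.2]. They also assume $\mathbb EZ^2<\infty$, which we do not need.

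**Theorem 1.**

1. If $\mathbb Ee^{Z^\alpha}<\infty$, there are $C,\kappa>0$ with $D(\beta)\ge Ce^{-\kappa\beta}$ for all $\beta\ge0$.
2. Let $\alpha\ge1$ and let the gaps be i.i.d. Then $D(\beta)>0$ if and only if $\mathbb Ee^{Z^\alpha}<\infty$. If this holds and $\nu(\{0\})=0$, then $D$ has exponent $1$.
3. Let $\alpha<1$ and let the gaps be i.i.d.
   - (i) If $\mathbb Ee^{\gamma Z^\alpha}=\infty$ for some $\gamma\in(0,1)$, then $D(\beta)=0$.
   - (ii) Suppose that $\mathbb Ee^{\varepsilon Z}<\infty$ for some $\varepsilon>0$, and that $\nu[-\eta,\eta]\asymp\eta^\delta$ as $\eta\downarrow0$ for some $\delta>0$. Then $D$ has exponent $\sigma=\delta\alpha/(1-\alpha+\delta\alpha)$.

### Previous work

The only complete proof I know is the original one [1, Sections 3–5 and Appendix]. It evaluates auxiliary nearest-neighbour variational problems through invariance principles. For the stretched-exponential lower bound, it transfers the problem to a thinned point process and integrates a tail estimate. The low-temperature upper bounds need a separate construction: a truncated test function built from the first large gap of the thinned process. Its analysis uses a five-term decomposition, renewal moment bounds and the central limit theorem.

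Later work addresses other questions. Croydon, Fukushima and Junk [5] find the subdiffusive scaling limit for $\alpha=1$ and recover homogenization by resistance methods. Faggionato [6] treats Mott's law in dimension $d\ge2$.

### What is new

Sections 2 and 3 are a complete proof of Theorem 1. They use no auxiliary walk, no limit theorem and no explicit test function.

Two ideas come from [1]. One is to use jumps between consecutive low-energy sites. The other is to spread each long edge over the gaps it crosses, by Cauchy–Schwarz. In [1] the second idea is applied after discarding the energies, and only to show $D=0$.

Our main observation is that, if the energies are kept, the same comparison gives *every* upper bound. Conditioning on one gap gives the vanishing criteria. Conditioning on a run of high energies gives both low-temperature bounds. Such a run is independent of the gaps, so a few lines replace all of Section 5 of [1]. The physical picture that rare regions without low-energy sites control the resistance is due to Kurkijärvi [7] and Raikh and Ruzin [8].

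Section 4, which is not needed for Theorem 1, closes the gap between parts 1 and 3(i). To my knowledge this result is new.

**Theorem 2.** Let $\alpha<1$ and let the gaps be i.i.d. Then
$$D(\beta)>0\iff \mathbb E\big[e^{Z^\alpha}(1+Z)^{-2(1-\alpha)}\big]<\infty.$$
In particular, in the critical Weibull case $\mathbb P(Z>t)=e^{-t^\alpha}$, left open in [1, §1.1.3], we have $D(\beta)>0$ if and only if $\alpha<2/3$.

**Conventions.** Given $\eta>0$, call an index $k$ *low* if $|E_k|\le\eta$, and put $p=\nu[-\eta,\eta]$. The constant $K$ may change from line to line. It depends only on $\alpha$, $u$, $\nu$ and the law of the gaps.

The function $D$ is nonincreasing, and $D(0)<\infty$ for i.i.d. gaps by (4) below. So it suffices to prove the two-sided bounds for large $\beta$. The exponent in 3(ii) lies in $(0,1)$ and satisfies
$$\delta(1-\sigma)=\sigma(1-\alpha)/\alpha. \tag{2}$$

## 2. Proof of Theorem 1: lower bounds

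**Lemma 1.** Suppose $p>0$, and let $N\ge1$ be the first positive low index. Then
$$D(\beta)\ge \frac{2\mu^2e^{-2u_+\beta\eta}}{\mathbb E\exp(x_N^\alpha)}.$$

*Proof.* Let $A$ be the event that $0$ is low. The events "$0$ and $n$ are consecutive low indices", $n\ge1$, partition $A$ up to a null set. So do their translates "$-n$ and $0$ are consecutive low indices". Stationarity therefore gives $\mathbb E[g_N;A]=\mathbb E[g;A]$ for bounded $g$.

The variable $N$ is geometric with mean $1/p$, and $N$, $A$ and the gaps are independent. Hence $\mathbb E[x_N;A]=\mu$. By Cauchy–Schwarz,
$$\mu^2=\mathbb E[x_N+g_N-g;A]^2\le Q(g)\,\mathbb E[1/c_{0N};A]\le Q(g)\,e^{2u_+\beta\eta}\,\mathbb E\exp(x_N^\alpha).\qquad\square$$

**Parts 1 and 2.** Take $\eta=1$, so that $N=1$. This proves part 1, and with it the positivity and the lower bound in part 2.

**Part 3(ii).** The function $\lambda\mapsto\mathbb Ee^{\lambda Z}$ is convex and finite on $[0,\varepsilon]$. So there is $b>0$ with $\mathbb Ee^{bpZ}\le1+p/2$ for all $p\in[0,1]$. Then
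$$\mathbb Ee^{bp\,x_N}\le\sum_{n\ge1}p(1-p)^{n-1}(1+p/2)^n\le\frac32\sum_{n\ge1}p(1-p/2)^{n-1}=3.$$
For $x,\lambda>0$ we have $x^\alpha\le\lambda x+\lambda^{-\alpha/(1-\alpha)}$, as one sees by comparing $x$ with $\lambda^{-1/(1-\alpha)}$. With $\lambda=bp$, Lemma 1 gives
$$D(\beta)\ge\tfrac23\mu^2\exp\{-2u_+\beta\eta-(bp)^{-\alpha/(1-\alpha)}\}.$$
Take $\eta=\beta^{\sigma-1}$. Since $p\asymp\eta^\delta$, (2) shows that both terms in the exponent are of order $\beta^\sigma$.

## 3. Proof of Theorem 1: upper bounds

In this section and the next, the gaps are i.i.d. Define $a>0$ by $\mathbb Ee^{-Z}=e^{-2a}$. Markov's inequality gives $\mathbb P(x_n\le an)\le e^{-an}$, so
$$\mathbb Ee^{-sx_n^\alpha}\le e^{-an}+e^{-s(an)^\alpha}\qquad(s>0,\ n\ge0). \tag{3}$$
Powers of $x_n$ can be absorbed by decreasing $s$. Hence
$$\sum_{n\ge1}\mathbb E\big[(n+x_n)^q\,e^{-sx_n^\alpha}\big]<\infty\qquad(q,s>0). \tag{4}$$

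Consider the weighted conductance across the gap $Z$,
$$W=\sum_{i\le0<j}(j-i)\,c_{ij}.$$
Exactly $n$ pairs in this sum have $j-i=n$, and each has $x_j-x_i\ge Z$. So (4) gives $\mathbb E[W(1+Z^2)]<\infty$.

**Lemma 2.** We have $D(\beta)\le 2\mu^2/\mathbb E[1/W]$, with the convention $1/\infty=0$.

*Proof.* Put $f=Z+g_1-g$, so that $x_n+g_n-g=f_0+\dots+f_{n-1}$. By Cauchy–Schwarz and stationarity,
$$Q(g)\le\sum_{n\ge1}\sum_{k=0}^{n-1}n\,\mathbb E[c_{0n}f_k^2]=\mathbb E[Wf^2]. \tag{5}$$
In $L^2(W\,d\mathbb P)$, let $\psi$ be the projection of $Z$ onto the orthogonal complement of $\{g_1-g:g\in L^\infty\}$. The infimum over $g$ of the right side of (5) is
$$I=\mathbb E[W\psi^2]=\mathbb E[W\psi Z].$$
The current $J=W\psi$ is integrable, and $\mathbb E[J(g_1-g)]=0$ for all bounded $g$. So $J$ is shift invariant, hence constant. If $J=0$, then $I=0$. Otherwise $I=J^2\,\mathbb E[1/W]=J\mu$, which gives $I=\mu^2/\mathbb E[1/W]$. $\square$

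**Vanishing of $D$: condition on one gap.** If $\alpha\ge1$, put $\gamma=s=1$. If $\alpha<1$, take any $\gamma\in(0,1)$ and put $s=1-\gamma$. In both cases $(z+y)^\alpha\ge\gamma z^\alpha+sy^\alpha$ for $z,y\ge0$. By independence and (3),
$$\mathbb E[W\mid Z]\le e^{-\gamma Z^\alpha}\sum_{n\ge1}n^2\,\mathbb Ee^{-sx_{n-1}^\alpha}=K_\gamma\, e^{-\gamma Z^\alpha},\qquad K_\gamma<\infty.$$
Conditional Jensen gives $\mathbb E[1/W]\ge\mathbb Ee^{\gamma Z^\alpha}/K_\gamma$. By Lemma 2, $D(\beta)=0$ whenever $\mathbb Ee^{\gamma Z^\alpha}=\infty$. This proves 3(i) and completes the equivalence in part 2.

**Low temperature: condition on a run of high energies.** Suppose $p\le1/2$, and let $B$ be the event that none of $1,\dots,L$ is low. This event is independent of the gaps, and $\mathbb P(B)=(1-p)^L\ge e^{-2pL}$.

On $B$, every pair $i\le0<j$ with $j-i\le L$ has $|E_j|>\eta$. So by (3),
$$\mathbb E[W\mid B]\le e^{-u_-\beta\eta}\sum_{n=1}^Ln^2\,\mathbb Ee^{-x_n^\alpha}+\sum_{n>L}n^2\,\mathbb Ee^{-x_n^\alpha}\le Ke^{-\kappa\min(\beta\eta,\,L^{\alpha\wedge1})},$$
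where $\kappa>0$ does not depend on $\beta,\eta,L$. Jensen's inequality gives $\mathbb E[1/W]\ge\mathbb P(B)/\mathbb E[W\mid B]$. Lemma 2 now yields
$$D(\beta)\le K\exp\{2pL-\kappa\min(\beta\eta,\,L^{\alpha\wedge1})\}. \tag{6}$$

*Part 2.* Since $\nu(\{0\})=0$, we can fix $\eta>0$ with $p\le\min(1/2,\kappa/4)$. Take $L=\lfloor\beta\eta\rfloor$. Then (6) gives $D(\beta)\le Ke^{-\kappa\lfloor\beta\eta\rfloor/2}$.

*Part 3(ii).* Take $\eta=t\beta^{\sigma-1}$ and $L=\lfloor(\beta\eta)^{1/\alpha}\rfloor$, with $t>0$ fixed. For large $\beta$ we have $p\le1/2$ and, by (2),
$$pL^{1-\alpha}\le K\eta^\delta(\beta\eta)^{(1-\alpha)/\alpha}=Kt^{\delta+(1-\alpha)/\alpha}.$$
Choose $t$ so that the right side is at most $\kappa/4$. Then (6) gives $D(\beta)\le Ke^{-\kappa L^\alpha/2}$, and $L^\alpha/\beta^\sigma\to t$.

This completes the proof of Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

Since $e^{-2u_+\beta}D(0)\le D(\beta)\le D(0)$, we may take $\beta=0$. The polynomial correction arises because about $z^{1-\alpha}$ sites on each side of a gap of length $z$ can jump across it at comparable rates.

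### Necessity

In (5), use instead the weighted inequality
$$(f_0+\dots+f_{n-1})^2\le(n+x_n)\sum_{k=0}^{n-1}\frac{f_k^2}{1+Z_k}.$$
This replaces $W$ by
$$W'=\frac1{1+Z}\sum_{i\le0<j}(j-i+x_j-x_i)\,c_{ij}.$$
By (4), $\mathbb E[W'(1+Z^2)]<\infty$. So the proof of Lemma 2 gives $D\le2\mu^2/\mathbb E[1/W']$.

Let $z\ge1$ and $r=z^{1-\alpha}\in[1,z]$. For $y\ge0$,
$$(z+y)^\alpha-z^\alpha\ge(1+y/r)^\alpha-1.$$
Indeed, both sides vanish at $y=0$, and their derivatives satisfy $\alpha(z+y)^{\alpha-1}\ge\alpha(z+yz/r)^{\alpha-1}$. Therefore
$$\begin{aligned}
\mathbb E[W'\mid Z=z]&=\sum_{m\ge0}(m+1)\,\mathbb E\Big[\Big(1+\frac{m+x_m}{1+z}\Big)e^{-(z+x_m)^\alpha}\Big]\\
&\le Ke^{-z^\alpha}\sum_{m\ge0}(m+1)(1+m/r)\,\mathbb Ee^{-(x_m/r)^\alpha/2}\\
&\le Kr^2e^{-z^\alpha}.
\end{aligned}$$
For the last step, apply (3) with $s=r^{-\alpha}/2$ and sum over blocks of length $r$. Conditional Jensen gives
$$\mathbb E[1/W']\ge K^{-1}\,\mathbb E\big[e^{Z^\alpha}Z^{-2(1-\alpha)};Z\ge1\big].$$
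So $D=0$ if the moment in Theorem 2 is infinite.

### Sufficiency

For bounded $F:\mathbb Z\to\mathbb R$, put $\mathcal E(F)=\sum_{i<j}c_{ij}(F_i-F_j)^2$. The effective resistance $R(i,j)$ is the least constant with $(F_i-F_j)^2\le R(i,j)\,\mathcal E(F)$ for all such $F$.

We recall why $R$ satisfies the triangle inequality. With $t=F_j$,
$$F_k-F_i\le (t-F_i)^++(F_k-t)^+\le\sqrt{R(i,j)\,\mathcal E(F\wedge t)}+\sqrt{R(j,k)\,\mathcal E(F\vee t)}.$$
Now apply Cauchy–Schwarz and $\mathcal E(F\wedge t)+\mathcal E(F\vee t)\le\mathcal E(F)$.

*Step 1: $D\ge2\mu^2/\mathbb ER(0,1)$.* Given bounded $g$, let $F_k=x_k+g_k$ for $0\le k\le m$. Extend $F$ by $F_0$ on the left and by $F_m$ on the right. Edges inside $[0,m]$ contribute at most $mQ(g)$ to $\mathbb E\,\mathcal E(F)$. Every other contributing edge straddles $0$ or $m$. By (4), these edges contribute at most
$$K_g=2\sum_{n\ge1}n\,\mathbb E\big[c_{0n}(x_n+2\|g\|_\infty)^2\big]<\infty.$$
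Hence
$$(m\mu)^2=\mathbb E[F_m-F_0]^2\le\mathbb ER(0,m)\;\mathbb E\,\mathcal E(F)\le m\,\mathbb ER(0,1)\,\big(mQ(g)+K_g\big).$$
Divide by $m^2$ and let $m\to\infty$.

*Step 2: the moment condition implies $\mathbb ER(0,1)<\infty$.* We always have $R(0,1)\le e^{Z^\alpha}$, which handles $Z<1$. Condition on $Z=z\ge1$ and put $\ell=\lfloor z^{1-\alpha}\rfloor$. Let
$$G=\{x_0-x_{1-\ell}\le2\mu\ell,\ \ x_\ell-x_1\le2\mu\ell\}.$$
The moment condition implies $\mathbb EZ^4<\infty$. The fourth-moment bound for i.i.d. sums then gives $\mathbb P(G^c\mid Z=z)\le K\ell^{-2}$.

Average the inequality
$$(F_1-F_0)^2\le3\big[(F_i-F_0)^2+(F_j-F_i)^2+(F_1-F_j)^2\big]$$
over the $\ell^2$ pairs with $-\ell<i\le0<j\le\ell$. On $G$ this gives
$$R(0,1)\le6\ell^{-1}e^{(2\mu\ell)^\alpha}+3\ell^{-2}e^{(z+4\mu\ell)^\alpha}\le K\ell^{-2}e^{z^\alpha}.$$
Here we used $\ell e^{(2\mu\ell)^\alpha}\le Ke^{z^\alpha}$ and $(z+4\mu\ell)^\alpha\le z^\alpha+4\mu$. Both follow from $\ell\le z^{1-\alpha}$. Adding the contribution of $G^c$, we get
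$$\mathbb E[R(0,1)\mid Z=z]\le Kz^{-2(1-\alpha)}e^{z^\alpha},$$
which is integrable by assumption.

Finally, if $\mathbb P(Z>t)=e^{-t^\alpha}$, the criterion reads $\int_1^\infty t^{3\alpha-3}\,dt<\infty$. This holds exactly when $\alpha<2/3$. $\blacksquare$

## Appendix. Formula (1) gives the diffusion coefficient

We prove the invariance principle [1, Theorem 1.1], so that no result of [1] is assumed. No novelty is claimed here. The argument combines the corrector method [2, 3] with the forward–backward martingale decomposition [9], and its last step follows [1].

Let $Y$ be the chain on $\mathbb Z$ with rates $c_{ij}$ and $Y_0=0$. The gaps are stationary and ergodic. Put $U(k)=\sum_{n\ge0}\mathbb P(x_n\le k)$ and assume, as in [1, (1.12)], that $U(1)<\infty$.

**Proposition.** As $\epsilon\to0$, the law of $(\epsilon x_{Y_{t/\epsilon^2}})_{t\ge0}$ given $\omega$ converges weakly, in $\mathbb P$-probability, to Brownian motion with variance $D(\beta)t$. If $\mathbb E[1/c_{01}]<\infty$, the convergence holds for almost every $\omega$.

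We use the martingale functional central limit theorem [10, Theorem VIII.3.22]. It says that square-integrable martingales started at $0$ converge to Brownian motion with variance $Dt$ if, for all $t,\rho>0$, the following limits hold in probability:

- their predictable brackets at time $t$ tend to $Dt$;
- the part of the bracket due to jumps of size greater than $\rho$ tends to $0$.

*Proof.* **The environment process.** Let $N_h$ count the points $x_0,\dots,x_{m-1}$ in $[h,h+1)$. For an integer $k$, the number of pairs $0\le i\le j<m$ with $x_j-x_i\le k$ is at most
$$\sum_h\sum_{l=0}^kN_hN_{h+l}\le(k+1)\sum_hN_h^2.$$
Also $\mathbb E\sum_hN_h^2\le2mU(1)$. Taking expectations, dividing by $m$ and letting $m\to\infty$ gives $U(k)\le2(k+1)U(1)$. Hence $\mathbb E\sum_nc_{0n}(1+x_n^2)<\infty$.

Put $\Lambda=\sum_nc_{0n}$. The environment seen from the jump chain preserves the finite measure $\Lambda\,d\mathbb P$. By Poincaré recurrence, the sum of $1/\Lambda$ along this chain diverges, so $Y$ does not explode.

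Put $\omega_t=\theta^{Y_t}\omega$. Since the rates are symmetric and $\mathbb P$ is stationary, the pair $(\omega_T,(Y_{T-t}-Y_T)_{t\le T})$, made right-continuous, has the same annealed law as $(\omega,(Y_t)_{t\le T})$. In particular $(\omega_t)$ is stationary. It is ergodic because $\theta$ is ergodic and $c_{01}>0$.

**A maximal inequality.** Consider the Hilbert space of random sequences $(\psi(n))_{n\in\mathbb Z}$ satisfying
$$\psi(m+n)=\psi(m)+\psi(n)\circ\theta^m,\qquad\|\psi\|^2:=\mathbb E\sum_nc_{0n}\psi(n)^2<\infty.$$
It contains $x=(x_n)$ and $\nabla g=(g_n-g)$ for bounded $g$. Put $v_\psi=\sum_nc_{0n}\psi(n)$. Then
$$M_t=\psi(Y_t)-\int_0^tv_\psi(\omega_s)\,ds$$
is a martingale with annealed second moment $t\|\psi\|^2$. Let $M'$ be the same martingale for the path reversed at time $T$. The integrals cancel in the identity $2\psi(Y_t)=M_t+M'_{T-t}-M'_T$, valid away from jump times. Doob's inequality gives the annealed bound
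$$\Big\|\sup_{t\le T}|\psi(Y_t)|\Big\|_{L^2}\le3\sqrt T\,\|\psi\|. \tag{7}$$

**The martingale part.** Write $x=\varphi+\chi$, where $\chi$ is in the closure of the gradients and $\varphi$ is orthogonal to them. By (1), $\|\varphi\|^2=D(\beta)$. Stationarity gives $0=\langle\varphi,\nabla g\rangle=-2\mathbb E[gv_\varphi]$, so $v_\varphi=0$.

Thus $\varphi(Y_t)$ is a martingale. By the ergodic theorem, its bracket divided by $t$ tends almost surely to $D(\beta)$. The corresponding limit for jumps of size greater than $H$ is $\mathbb E\sum_nc_{0n}\varphi(n)^2\mathbf 1_{|\varphi(n)|>H}$, which tends to $0$ as $H\to\infty$. So $\epsilon\varphi(Y_{t/\epsilon^2})$ has the claimed limit for almost every $\omega$.

**The remainder.** By (7), the annealed $L^2$ norm of $\epsilon\sup_{t\le T/\epsilon^2}|\chi(Y_t)|$ is at most
$$2\epsilon\|g\|_\infty+3\sqrt T\,\|\chi-\nabla g\|.$$
Letting $\epsilon\to0$ and then $\nabla g\to\chi$ proves the first claim.

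If $\mathbb E[1/c_{01}]<\infty$, then
$$\mathbb E|\chi(1)-(g_1-g)|\le\mathbb E[1/c_{01}]^{1/2}\,\|\chi-\nabla g\|.$$
So $\chi(1)$ is integrable with mean zero. By Birkhoff's theorem, $\chi(n)/n\to0$ and $\varphi(n)/n\to\mu$ almost surely as $|n|\to\infty$. Hence for each $\rho>0$ there is $K(\omega,\rho)<\infty$ with $|\chi(n)|\le\rho|\varphi(n)|+K(\omega,\rho)$ for all $n$. The rescaled martingale is tight, so the remainder is negligible for almost every $\omega$. $\square$
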